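# The sharp quantitative Cramér–Wold theorem under moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov and Götze bounded the Kantorovich distance between two measures on $\mathbb R^d$ with bounded $p$-th moments by the power $2/(dp^*+2)$ of the largest distance between their one-dimensional projections. We show that the true exponent is $2/(d+2)$ for every $p>1$, and we determine the modulus of continuity up to absolute constants, uniformly in $d$ and $p$. We also find the optimal exponent for $W_q$ whenever $q<p$. For non-integer $q$ we prove a sharp Hölder estimate with no extra moment, which answers a question of Letrouit and Mérigot. Finally, we remove the logarithm from the critical inequality on a ball.

## 1. Introduction

Throughout, $d\ge2$, $D=(d+2)/2$ and $p^*=p/(p-1)$, with $\infty^*=1$. We write $B_R$ for the closed ball of radius $R$ about $0$, and $d\theta$ for the uniform probability measure on $S^{d-1}$. For a probability measure $\mu$ on $\mathbb R^d$, let $\|\mu\|_p$ be the $L^p(\mu)$ norm of $|x|$, and let $\mu_\theta$ be the image of $\mu$ under $x\mapsto\theta\cdot x$. The max-sliced and sliced Wasserstein distances are
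$$M_q(\mu,\nu)=\sup_{|\theta|=1}W_q(\mu_\theta,\nu_\theta),\qquad S_q(\mu,\nu)=\Big(\int W_q(\mu_\theta,\nu_\theta)^q\,d\theta\Big)^{1/q}.$$
They satisfy $S_q\le M_q\le W_q$. The quantitative Cramér–Wold problem is to determine
$$\omega_{q,p}(\delta)=\sup\{W_q(\mu,\nu):\ \|\mu\|_p,\|\nu\|_p\le1,\ M_q(\mu,\nu)\le\delta\}.$$

### Known results

**Moment classes.** Bobkov and Götze [BG] proved that
$$\omega_{1,p}(\delta)\le18\,\delta^{2/(dp^*+2)}.\tag{1}$$
Letrouit and Mérigot [LM] proved $W_q\le CS_q^{\alpha}$ for measures with bounded moments of order $p>q$. Their exponent is $\alpha=\frac{p-q}{q(dp-1)}$ for odd $d$, with $d+1$ in place of $d$ for even $d$. Both this exponent and that in (1) tend to $0$ as $p\downarrow q$. When $p=q$ is an integer, [LM] shows that $W_q$ is not uniformly continuous with respect to $S_q$. The non-integer case is left open there.

**Measures on a ball ($p=\infty$).** Niles-Weed and Shkrob [NS] showed that the exponent $2/(d+2)$ given by (1) is optimal, with constants depending on $d$. Carlier, Figalli, Mérigot and Wang [CFMW] found the optimal exponent $1/d$ for $S_1$. The preprint [SC] determines the optimal exponents on a ball for every $q$, with an extra logarithmic factor in the critical case $q=D$. (I have seen only excerpts of [SC]; no proof below relies on it.)

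### New results

**Theorem 1.** *Let $1<p\le\infty$ and $\|\mu\|_p,\|\nu\|_p\le b$. Then*
$$W_1(\mu,\nu)\le148\;b^{\frac d{d+2}}\,\big(p^*M_1(\mu,\nu)\big)^{\frac2{d+2}}.$$
*Conversely, there is an absolute constant $c>0$ such that for all $d\ge2$, $1<p\le\infty$ and $\delta>0$,*
$$\omega_{1,p}(\delta)\ge c\min\{1,(p^*\delta)^{\frac2{d+2}}\}.$$

Since $\omega_{1,p}\le2$, this determines $\omega_{1,p}(\delta)$ up to absolute constants. For isotropic measures, for example, the exponent $1/(d+1)$ of [BG] becomes $2/(d+2)$.

For $q>1$ the number of moments can affect the exponent.

**Theorem 2.** *Let $1\le q<p\le\infty$. Put $\vartheta=2p/(2p+d)$, with $\vartheta=1$ if $p=\infty$, and*
$$\gamma=\min\Big\{\frac2{d+2},\ \frac\vartheta q\Big\}.$$
*Then $c\,\delta^\gamma\le\omega_{q,p}(\delta)\le C\delta^\gamma$ for $0<\delta\le1$, where $c,C>0$ depend on $d,p,q$. The one exception is that, if $p<\infty$ and $q=D\vartheta$, the upper bound is multiplied by $\log^{1/q}(e/\delta)$. For $q\ge2$ the same statements hold with $S_q$ in place of $M_q$.*

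The next theorem settles the case left open in [LM]. The answer is the opposite of the one for integers.

**Theorem 3.** *Let $q>1$ be a non-integer. Put $\sigma=1+\frac{d-2}{\min(q,2)}$ and $\gamma=\frac1{q+\sigma}$. If $\|\mu\|_q,\|\nu\|_q\le b$, then*
$$W_q(\mu,\nu)\le C_{d,q}\,b^{1-\gamma}S_q(\mu,\nu)^{\gamma}.$$
*The exponent is optimal. If $q>2$ or $d=2$, it equals $2/(2q+d)$ and is optimal for $M_q$ as well.*

A similar distinction between integers and non-integers occurs in the Cramér–Wold problem for regular variation [BL].

**Theorem 4.** *For probability measures on $B_1$ we have $W_D^D\le C_d\,S_2$. In particular, $W_2^2\le CS_2$ on the unit disc.*

No novelty is claimed for the exponents at $p=\infty$. What is new there is the dimension-free lower bound and the absence of a logarithm at $q=D$. In the exceptional case of Theorem 2, I determine the exponent but not the exact logarithmic correction.

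**Conventions.** In Sections 2, 3.1 and 3.2, constants do not depend on $d$ or $p$. Elsewhere they may depend on $d,p,q$. Sums over $R,\ell,\lambda$ run over integer powers of $2$. The Fourier transform is normalized by $u(x)=\int\hat u(\xi)e^{i\xi\cdot x}d\xi$.

## 2. The upper bound in Theorem 1

By homogeneity, take $b=1$. We may assume $p<\infty$, since the case $p=\infty$ follows by letting $p\to\infty$. Write $M=M_1(\mu,\nu)$.

We start from the Plancherel estimate of [BG]. Let $k_\rho$ be the uniform probability density on $B_\rho$, and let $v$ be Lipschitz and supported in $B_R$. Coupling the projections gives $|\int e^{i\xi\cdot x}d(\mu-\nu)|\le|\xi|M$. By Cauchy–Schwarz and Plancherel,
$$\Big|\int v*k_\rho\,d(\mu-\nu)\Big|\le M\|\nabla v\|_2\|k_\rho\|_2\le M\operatorname{Lip}(v)\,(R/\rho)^{d/2}.\tag{2}$$
We apply (2) annulus by annulus, with a smoothing radius that grows like $|x|^p$.

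Let $u$ be $1$-Lipschitz with $u(0)=0$. Let $u_R(x)$ be $u(x)$ truncated to the interval $[-(2R-|x|)_+,(2R-|x|)_+]$. Then $u_R$ is $1$-Lipschitz, equals $u$ on $B_R$, and vanishes outside $B_{2R}$. It has the sign of $u$, and $|u_R(x)|\le\min(|x|,R)$. Thus
$$u=u_2+\sum_{R\ge1}v_R,\qquad v_R=u_{4R}-u_{2R},$$
and the partial sums are dominated by $|x|$. Each $v_R$ is $2$-Lipschitz, bounded by $4R$, and supported in $\{2R\le|x|\le8R\}$.

Fix $\varepsilon>0$ and put $\rho=\varepsilon R^p$. If $\rho\le R$, then $|v_R-v_R*k_\rho|\le2\rho\,1_{|x|\ge R}$. If $\rho>R$, then $|v_R|\le4\rho\,1_{|x|\ge R}$. In either case,
$$\Big|\int v_R\,d(\mu-\nu)\Big|\le4\varepsilon R^p(\mu+\nu)\{|x|\ge R\}+2M(8R^{1-p}/\varepsilon)^{d/2}.$$
Taking $\rho=\varepsilon$ for $u_2$ gives $|\int u_2\,d(\mu-\nu)|\le2\varepsilon+M(4/\varepsilon)^{d/2}$. We also have
$$\sum_{R\le|x|}R^p\le2|x|^p,\qquad\sum_{R\ge1}R^{(1-p)d/2}\le\frac1{1-2^{1-p}}\le\frac32p^*.$$
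Summing and using Kantorovich duality, we get
$$W_1(\mu,\nu)\le18\varepsilon+4p^*M(8/\varepsilon)^{d/2}.$$
Choose $\varepsilon=8(p^*M)^{1/D}$, or let $\varepsilon\to0$ if $M=0$. ∎

## 3. The lower bounds

### 3.1. A building block

For a signed measure $f$, write $H_\theta(s)=f\{x:\theta\cdot x>s\}$.

**Proposition 5.** *For each integer $K\ge2$ there is $A\ge8$, depending only on $K$, with the following property. For all $d\ge2$ and $0<h\le1$ there are absolutely continuous probability measures $f^\pm$, supported in $\{|x|\le\frac12,\ x_d\ge\frac18\}$, such that:*

(a) *$|x-tx'|\ge h/A$ for all $x\in\operatorname{supp}f^+$, $x'\in\operatorname{supp}f^-$ and $t\in\mathbb R$;*

(b) *$f=f^+-f^-$ annihilates all polynomials of degree at most $K$;*

(c) *$|H_\theta(s)|\le A^dh^{d/2}(1+|s|/h)^{-K}$ for all $\theta\in S^{d-1}$ and $s\in\mathbb R$.*

We construct a measure on $\mathbb R^{d-1}$ with small half-space discrepancy and take a cone over it. The discrepancy exponent is Matoušek's [Ma]. To control the dependence on $d$ we use the Gaussian method of Gluskin and Giannopoulos [Gi]. Perturbations with vanishing moments are also used in [CFMW, NS].

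*Proof.* Put $m=d-1$. In this proof, $C$ depends only on $K$.

**Step 1: bumps.** Let $r=1/(12K+16)$, and let $\lambda_j$ be the uniform probability measure on the ball of radius $r$ about $3jre_1$ in $\mathbb R^m$. Put
$$\beta=2^{-K}\sum_{j=0}^{K+1}(-1)^j\binom{K+1}j\lambda_j.$$
This measure is supported in $B_{1/4}$ and annihilates polynomials of degree at most $K$. Its positive and negative parts are probability measures whose supports are at distance $r$.

For $k\in\{0,K\}$ and $e\in S^{m-1}$, put $\Phi_k(e,s)=\int(e\cdot y-s)_+^k\,d\beta(y)$, where $t_+^0=1_{t>0}$. This function vanishes for $|s|\ge1/4$, is bounded by $C$, and is $Cm$-Lipschitz. For $k=0$, the last assertion uses $v_{m-1}/v_m\le m$, where $v_m$ is the volume of the unit ball of $\mathbb R^m$.

Let $y_1,\dots,y_N$ be a maximal $h$-separated subset of that ball, so that $N\ge h^{-m}$. Let $\beta_i$ be the image of $\beta$ under $y\mapsto y_i+hy$. For $z=(e,t)\in\mathcal T=S^{m-1}\times[-2,2]$, define $a^k(z)\in\mathbb R^N$ by
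$$a_i^k(z)=h^{-k}\int(e\cdot y-t)_+^k\,d\beta_i(y)=\Phi_k\Big(e,\frac{t-e\cdot y_i}h\Big).$$
If $a_i^k(z)\ne0$, the ball of radius $h/2$ about $y_i$ lies in a cylinder of height $3h/2$ and radius $3/2$ determined by $z$. Comparing volumes, at most $m3^mh^{1-m}$ coordinates are nonzero. Therefore
$$|a^k(z)|\le\Lambda,\qquad|a^k(z)-a^k(z')|\le\Lambda|z-z'|/h,\qquad\Lambda=C^mh^{(1-m)/2}.$$

**Step 2: coefficients.** For $n\ge0$, choose a $4^{-n}h$-net $\mathcal T_n$ of $\mathcal T$ with $|\mathcal T_n|\le(C4^n/h)^m\le(C4^n)^mN$. For $z\in\mathcal T_0$, put $b^k_{0,z}=a^k(z)$. For $z\in\mathcal T_n$ with $n\ge1$, put $b^k_{n,z}=a^k(z)-a^k(z')$, where $z'$ is a nearest point of $\mathcal T_{n-1}$. Then $|b^k_{n,z}|\le4^{1-n}\Lambda$.

Let $g$ be a standard Gaussian vector in $\mathbb R^N$, and let $\mathcal E$ be the event
$$|g\cdot b^k_{n,z}|\le2^n\tau|b^k_{n,z}|\quad\text{for all }k,n,z.$$
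Šidák's inequality [Si] says that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Hence, for $\tau=C\sqrt m$ with $C$ large,
$$\mathbb P(\mathcal E)\ge\prod_{n\ge0}\big(1-e^{-4^n\tau^2/2}\big)^{2|\mathcal T_n|}\ge\exp\Big(-4N\sum_{n\ge0}(C4^n)^me^{-4^n\tau^2/2}\Big)\ge2^{-N}.$$
On the other hand,
$$\mathbb P(\|g\|_1\le N/10)\le\big(e\,\mathbb Ee^{-10|g_1|}\big)^N\le(e/10)^N<2^{-N}.$$
So we can fix $g\in\mathcal E$ with $\|g\|_1>N/10$. Summing along chains and using continuity gives $|g\cdot a^k(z)|\le8\tau\Lambda$ on all of $\mathcal T$.

Put $\kappa=\|g\|_1^{-1}\sum_ig_i\beta_i$. Its positive and negative parts $\kappa^\pm$ are probability measures on $B_{5/4}$, with supports at distance at least $rh$. Moreover,
$$\Big|\int(e\cdot y-t)_+^k\,d\kappa(y)\Big|\le\frac{80\tau\Lambda h^k}N\le C^dh^{d/2+k},\qquad k\in\{0,K\}.\tag{3}$$
This holds for all real $t$, since the integral vanishes for $|t|>2$.

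**Step 3: the cone.** Let $f^\pm$ be the law of $Z\cdot(Y^\pm,1)$. Here $Y^\pm\sim\kappa^\pm$, and $Z$ is an independent variable such that $1/Z$ has a fixed smooth density $\chi$ supported in $[4,8]$. The support condition and (b) are immediate.

For $y'\in\operatorname{supp}\kappa^-$, the linear map $(y,s)\mapsto y-sy'$ has norm at most $2$. It vanishes on the line through $(y',1)$, and it sends $z(y,1)$ to $z(y-y')$. This proves (a) whenever $A\ge16/r$.

For (c), write $\theta=(\theta',\theta_d)$ and $P_k(t)=\frac1{k!}\int(\theta'\cdot y+\theta_d-t)_+^k\,d\kappa(y)$. By (3), $|P_k|\le C^dh^{d/2+k}$ for $k\in\{0,K\}$. Since $P_0=(-1)^KP_K^{(K)}$, integration by parts gives, for $s\neq0$,
$$H_\theta(s)=\int\chi(v)P_0(sv)\,dv=s^{-K}\int\chi^{(K)}(v)P_K(sv)\,dv.$$
The first expression, valid also at $s=0$, proves (c) for $|s|\le h$. The second proves it for $|s|>h$. ∎

### 3.2. The lower bound in Theorem 1

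Apply Proposition 5 with $K=2$, so that $A$ is an absolute constant. Let $z_\#$ denote the image under $x\mapsto zx$, and put $L=e^{p^*}$. Define the probability measure
$$\mu=\frac1L\delta_0+\frac12\int_1^L\big(z_\#f^++(-z)_\#f^-\big)\frac{dz}{z^2},$$
and define $\nu$ by exchanging $f^+$ and $f^-$. Since $\int_1^Lz^{p-2}dz\le L^{p-1}\log L=e^pp^*$, we have $\|\mu\|_p,\|\nu\|_p\le ep^*$. This bound also holds for $p=\infty$.

The support of $\nu$ lies in the union of $\{x_d\le0\}$ and the lines joining $0$ to points of $\operatorname{supp}f^-$. By (a), it is at distance at least $zh/A$ from the support of $z_\#f^+$. Therefore
$$W_1(\mu,\nu)\ge\frac h{2A}\int_1^L\frac{dz}z=\frac{hp^*}{2A}.$$

The projected distances do not grow with $L$. Put $Q(s)=\int_{-s}^sH_\theta$. Since $f$ has total mass zero, for $s>0$ we have
$$(\mu-\nu)\{\theta\cdot x>s\}=\frac12\int_1^L\big(H_\theta(s/z)+H_\theta(-s/z)\big)\frac{dz}{z^2}=\frac{Q(s)-Q(s/L)}{2s}.$$
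The left side is an even function of $s$, because $\mu-\nu$ is odd. By (b), $\int H_\theta=0$, so (c) gives $|Q(s)|\le2A^dh^{d/2}\min(s,h^2/s)$. Consequently
$$W_1(\mu_\theta,\nu_\theta)\le2\int_0^\infty|Q(s)|\frac{ds}s\le8A^dh^D.$$
After dilation by $1/(ep^*)$, the two measures have $p$-th moments at most $1$, and
$$W_1\ge\frac h{2eA},\qquad M_1\le\frac{3A^dh^D}{p^*}.$$
The choice $h=A^{-2}\min\{1,(p^*\delta)^{1/D}\}$ gives $M_1\le\delta$ and completes the proof of Theorem 1. ∎

### 3.3. The lower bounds in Theorems 2 and 3

Fix an integer $K\ge d$, with $K>p+1$ if $p<\infty$. For Theorem 3 we take $p=q$.

**Lemma 6.** *Let $0<h\le1$. Let $f^\pm$ be probability measures on $\{|x|\le1,\ x_d\ge\frac18\}$ with supports at distance at least $ch$. Suppose that $|H_\theta(s)|\le E(\theta)(1+|s|/h)^{-K}$, where $E\le C$. Then there is $a_0>0$, independent of $h$, such that for $0<a\le a_0$ there are probability measures $\mu,\nu$ on $B_C$ with*
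$$W_q(\mu,\nu)\ge ca^{1/q}h,\qquad W_q(\mu_\theta,\nu_\theta)\le CahE(\theta).$$
*If $p<\infty$, they also satisfy $\|\mu\|_p^p,\|\nu\|_p^p\le C(a+h^p)$.*

*Proof.* Choose a basis of unit vectors $b_1,\dots,b_d$ whose last coordinates are at most $1/32$ in absolute value. The lines $\mathbb Rb_i$ are at distance at least $1/16$ from $\operatorname{supp}f^+$. Put $c_0=\min_\theta\max_i|\theta\cdot b_i|>0$.

Let $\varrho$ be the law of $Tb_I$, where $I$ is uniform on $\{1,\dots,d\}$ and $T$ is independent of $I$, with density proportional to $(1+|t|/h)^{-K}$ on $|t|\le2/c_0$. Set
$$\mu=(1-a)\varrho+af^+,\qquad\nu=(1-a)\varrho+af^-.$$
The moment bounds are immediate. A mass $a$ of $\mu$ lies at distance at least $ch$ from $\operatorname{supp}\nu$, which gives the lower bound on $W_q$.

For $|s|\le1$ and $0\le t\le h$,
$$\varrho_\theta((s,s+t])\ge c\,(t/h)(1+|s|/h)^{-K}.$$
The distribution functions $F,G$ of $\mu_\theta,\nu_\theta$ satisfy $|F-G|=a|H_\theta|$, which vanishes for $|s|>1$. Take $t=C_1ahE(\theta)$ with $C_1$ large, and then take $a_0\le1/2$ small enough that $t\le h$. We obtain $F(s)\le G(s+t)$ and $G(s)\le F(s+t)$ for all $s$. So the quantile functions differ by at most $t$. ∎

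Proposition 5 allows $E=Ch^{d/2}$. The following choices, after the indicated dilation, give pairs with $\|\mu\|_p,\|\nu\|_p\le1$.

| Range of $p$ | Parameters | Dilation | $W_q\gtrsim$ | $M_q\lesssim$ |
|---|---|---|---|---|
| any $p$ | $a=a_0$ | $c$ | $h$ | $h^D$ |
| $p=\infty$ | $h=1$ | $c$ | $a^{1/q}$ | $a$ |
| $p<\infty$ | $a=a_0h^p$ | $c/h$ | $h^{p/q}$ | $h^{p+d/2}$ |

Since $S_q\le M_q$, these prove all the lower bounds in Theorem 2. The last row with $p=q$ proves optimality in Theorem 3 when $q>2$ or $d=2$, because then $\sigma=d/2$.

It remains to treat Theorem 3 for $1<q<2$ and $d\ge3$. Take the planar measures of Proposition 5 with parameter $2K+1$, placed in the last two coordinates. Let $f^\pm$ be their products with a fixed smooth radial probability density supported in $B_{1/2}\subset\mathbb R^{d-2}$.

Let $\varepsilon=\varepsilon(\theta)$ be the length of the $\mathbb R^{d-2}$-component of $\theta$. Then $H_\theta=H*\varphi_\varepsilon$, where $\varphi_\varepsilon=\varepsilon^{-1}\varphi(\cdot/\varepsilon)$ for a fixed smooth density $\varphi$ supported in $[-\frac12,\frac12]$, and $\varphi_0=\delta_0$. The function $H$ satisfies
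$$|H(t)|\le Ch(1+|t|/h)^{-2K-1},\qquad\int t^jH(t)\,dt=0\quad(0\le j\le2K).$$
If $\varepsilon\le\max(h,|s|)$, then $H_\theta(s)$ obeys the same pointwise bound as $H(s)$. Otherwise, subtracting the Taylor polynomial of $\varphi_\varepsilon$ of degree $2K-2$ at $s$ gives
$$|H_\theta(s)|\le C\varepsilon^{-2K}\int|t|^{2K-1}|H(t)|\,dt\le Ch(h/\varepsilon)^{2K}.$$
Hence Lemma 6 applies with $E(\theta)=Ch(1+\varepsilon(\theta)/h)^{-K}$. The set $\{\varepsilon(\theta)\le t\}$ has measure at most $Ct^{d-2}$, so $\|E\|_{L^q}\le Ch^\sigma$. Taking $a=a_0h^q$ and dilating by $c/h$ gives $W_q\ge ch$ and $S_q\le Ch^{q+\sigma}$, with $q$-th moments at most $1$. ∎

## 4. Smooth Kantorovich potentials

In this section $q>1$. Let $T_q$ denote the optimal transport cost for $|x-y|^q$ between finite measures of equal mass.

The next lemma inserts a smooth function between two Kantorovich potentials. For $q=2$ it is related to Ilmanen's lemma and the Lasry–Lions regularization; see [Be]. Its bounded-overlap property is what removes the logarithm in Theorem 4.

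**Lemma 7.** *Let $\mu,\nu$ be finite measures of equal mass on $B_1$, and let $0<\varepsilon\le1$. There is a smooth function $w$, supported in $B_4$, such that*
$$T_q(\mu,\nu)\le\int w\,d(\mu-\nu)+\varepsilon^q\mu(B_1),\qquad\nabla w=\sum_{\varepsilon/2<\ell\le C}V_\ell.$$
*The vector fields $V_\ell$ are smooth, supported in $B_4$, and satisfy $|\nabla^kV_\ell|\le C_k\ell^{q-1-k}$ for all $k\ge0$. Each point lies in at most three of their supports.*

*Proof.* By Kantorovich duality there are continuous functions $\phi,\psi$ on $B_1$ with $\phi(x)-\psi(y)\le|x-y|^q$ and $T_q=\int\phi\,d\mu-\int\psi\,d\nu$. Normalize them so that $\min\psi=0$. For $x\in\mathbb R^d$ and $1\le t\le2$, put
$$u_t(x)=\min_{y\in B_1}\{\psi(y)+t|x-y|^q\}.$$
This function is locally Lipschitz in $(x,t)$ and nondecreasing in $t$. We have $0\le u_t(x)\le2(1+|x|)^q$, and $\phi\le u_t\le\psi$ on $B_1$. At a point of differentiability with minimizer $y$, we have $\partial_tu_t=|x-y|^q$ and $|\nabla u_t|=qt|x-y|^{q-1}$. Thus
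$$|\nabla u_t|\le2q(\partial_tu_t)^{1/q^*}\quad\text{almost everywhere.}$$

Put $\pi(t)=(t-1)(2-t)$, and let $F$ be the distribution function on $[1,2]$ with density proportional to $\pi^q$. Define
$$a=\int_1^2u_tF'\,dt,\qquad b=\int_1^2u_t(F^2)'\,dt.$$
Integration by parts gives $b-a=\int_1^2F(1-F)\,\partial_tu_t\,dt\ge0$. So $\phi\le a\le b\le\psi$ on $B_1$. By Hölder's inequality, almost everywhere,
$$|\nabla a|+|\nabla b|\le C(b-a)^{1/q^*}\Big(\int_1^2\frac{(F')^q}{(F(1-F))^{q-1}}\,dt\Big)^{1/q}\le C(b-a)^{1/q^*}.$$
The integral is finite because $F(1-F)\asymp\pi^{q+1}$. It follows that
$$r=(\varepsilon^q+b-a)^{1/q}+\operatorname{dist}(\cdot,B_1)$$
is $C$-Lipschitz. Also $r\ge\varepsilon$ everywhere, $r\le C$ on $B_4$, and $r\ge1$ outside $B_2$.

Let $v=\eta(a+b)/2$, where $\eta$ is a smooth cutoff equal to $1$ on $B_2$ and supported in $B_3$. Then $|\nabla v|\le Cr^{q-1}$. Any function $w$ with $|w-v|\le r^q/2$ satisfies
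$$\phi-\varepsilon^q/2\le w\le\psi+\varepsilon^q/2\quad\text{on }B_1,$$
and hence gives the required bound on $T_q$.

We obtain $w$ by averaging $v$ at a scale proportional to $r$. Let $\chi\ge0$ be smooth, supported in $B_1$, and equal to $1$ on $B_{1/2}$. For a small constant $c$ with $c\operatorname{Lip}(r)\le1/2$, put
$$\mathcal Ag(x)=\frac{\int g(y)\mathcal K(x,y)\,dy}{\int\mathcal K(x,y)\,dy},\qquad\mathcal K(x,y)=\chi\Big(\frac{x-y}{c\,r(y)}\Big).$$
On the support of $\mathcal K$ we have $r(y)/2\le r(x)\le3r(y)/2$. Moreover, $\mathcal K=1$ when $|x-y|\le c\,r(x)/4$. Differentiating the quotient therefore gives
$$|\nabla^k\mathcal Ag(x)|\le C_k\,r(x)^{-k}\sup_{|y-x|\le2cr(x)}|g(y)|.\tag{4}$$

Let $w=\mathcal Av$. On the ball appearing in (4), $|v(y)-v(x)|\le Cc\,r(x)^q$, with $C$ independent of $c$. For small $c$ we thus have $|w-v|\le r^q/2$ and $\operatorname{supp}w\subset B_4$. Applying (4) to $v-v(x)$ gives $|\nabla^kw|\le C_kr^{q-k}$ for $k\ge1$.

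Finally, the functions $\zeta_\ell=\mathcal A1_{\{\ell\le r<2\ell\}}$ form a partition of unity. On $\operatorname{supp}\zeta_\ell$ we have $\ell/2\le r\le3\ell$, so $|\nabla^k\zeta_\ell|\le C_k\ell^{-k}$ by (4). Take $V_\ell=\zeta_\ell\nabla w$. ∎

Next we localize to the annuli $\Omega_R=\{R/4\le|x|\le R\}$. Fix an integer $k_0$. For $\ell\le R$, let
$$\mathcal D(R,\ell)=\sup\Big\{\Big|\int u\,d(\mu-\nu)\Big|:\ u\in C^\infty,\ \operatorname{supp}u\subset\Omega_R,\ |\nabla^ku|\le\ell^{-k}\text{ for }0\le k\le k_0\Big\}.$$
Trivially,
$$\mathcal D(R,\ell)\le(\mu+\nu)(\Omega_R).\tag{5}$$

The following lemma is a smooth version of the dyadic bound used by Fournier and Guillin [FG]. A bound on Wasserstein distances by negative Besov norms is also the main tool of [SC].

**Lemma 8.** *For probability measures with finite $q$-th moments,*
$$W_q^q(\mu,\nu)\le C\sum_R\sum_{\ell\le R}\ell^q\,\mathcal D(R,\ell).$$

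*Proof.* Let $\psi_R=\psi(\cdot/R)$ be a smooth nonnegative partition of unity on $\mathbb R^d\setminus\{0\}$ with $\operatorname{supp}\psi_R\subset\Omega_R$. The measures
$$\mu_R=\psi_R\mu+\Big(\int\psi_R\,d\nu\Big)\delta_0,\qquad\nu_R=\psi_R\nu+\Big(\int\psi_R\,d\mu\Big)\delta_0$$
have equal mass. Add up optimal plans for these pairs, together with the mass $\mu\{0\}+\nu\{0\}$ placed at $(0,0)$. The result is a plan from $\mu+\delta_0$ to $\nu+\delta_0$.

In this plan, the part of $\mu$ sent to the added atom has the same mass as the part of $\nu$ received from the added atom. Couple these two parts directly. Since $|x-y|^q\le2^{q-1}(|x|^q+|y|^q)$, we get
$$W_q^q(\mu,\nu)\le2^{q-1}\sum_RT_q(\mu_R,\nu_R).$$

By scaling it suffices to estimate the term $R=1$. Lemma 7 gives
$$T_q(\mu_1,\nu_1)\le\int(w-w(0))\psi\,d(\mu-\nu)+2\varepsilon^q.$$
Let $w-w(0)=\sum_{j\ge0}w_j$ be the usual inhomogeneous Littlewood–Paley decomposition. We have $\|w_0\|_\infty\le C$. For $j\ge1$ and an integer $n>q-1$, Bernstein's inequalities give
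$$\|w_j\|_\infty\le C2^{-j}\sum_\ell\ell^{q-1}\min\{1,(2^j\ell)^{-n}\}\le C2^{-jq}.$$
They also give $\|\nabla^kw_j\|_\infty\le C_k2^{j(k-q)}$ for all $j,k\geq 0$. Hence $|\int w_j\psi\,d(\mu-\nu)|\le C2^{-jq}\mathcal D(1,2^{-j})$. Sum over $j$ and let $\varepsilon\to0$. ∎

## 5. Upper bounds under moment assumptions

In this section $1<q\le p<\infty$ and $\|\mu\|_p,\|\nu\|_p\le1$. We take $k_0\ge2(p+d)$.

For $u\in C_c^\infty$, Fourier inversion in polar coordinates gives
$$u(x)=\int u_\theta(\theta\cdot x)\,d\theta,\qquad u_\theta(s)=|S^{d-1}|\int_0^\infty\hat u(\rho\theta)e^{i\rho s}\rho^{d-1}d\rho.\tag{6}$$
The useful observation is that, if $u$ vanishes near $0$, Taylor polynomials can be subtracted from the $u_\theta$ without changing $u$.

Let $\pi_\theta$ be the monotone coupling of $\mu_\theta$ and $\nu_\theta$, which is optimal for every cost $|s-t|^q$. For an integer $1\le n\le p$, put $g_n(t)=\min(t^{n-1},t^n)$ and
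$$e_{n,\ell}(\theta)=\int|s-t|\,\big(g_n(|s|/\ell)+g_n(|t|/\ell)\big)\,d\pi_\theta(s,t).$$

**Lemma 9.** *For $1\le\tau\le2$,*
$$\mathcal D(R,\ell)\le C\ell^{-1}(R/\ell)^{1+(d-2)/\tau}\,\|e_{n,\ell}\|_{L^\tau(d\theta)}.$$

*Proof.* Let $u$ be admissible in the definition of $\mathcal D(R,\ell)$, and put
$$N(\theta)=\max_{k\in\{n,n+1\}}\ell^k\|u_\theta^{(k)}\|_\infty.$$
Let $J=n+d$ and $U=(1-\ell^2\Delta)^Ju$, so that $|U|\le C1_{B_R}$. Substitute $\hat u=(1+\ell^2|\xi|^2)^{-J}\hat U$ in (6). Cauchy–Schwarz gives
$$N(\theta)^2\le C\ell^{-d}\int_0^\infty|\hat U(\rho\theta)|^2\rho^{d-1}d\rho.$$
By Plancherel, $\|N\|_2\le C(R/\ell)^{d/2}$.

The same substitution gives
$$\ell^ku_\theta^{(k)}(s)=C\ell^{-d}\int U(y)\,\Psi_k\Big(\frac{s-\theta\cdot y}\ell\Big)dy,\qquad\Psi_k(t)=\int_0^\infty\frac{(i\rho)^k\rho^{d-1}e^{i\rho t}}{(1+\rho^2)^J}\,d\rho.$$
Two integrations by parts show that $|\Psi_k(t)|\le C(1+|t|)^{-2}$. Hence $\|N\|_\infty\le C(R/\ell)^{d-1}$, an estimate of the kind used in [CFMW]. By Hölder's inequality,
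$$\|N\|_{\tau^*}\le C(R/\ell)^{1+(d-2)/\tau}.\tag{7}$$

Since $u$ vanishes near $0$, for every $k\ge0$ we have
$$\int u_\theta^{(k)}(0)(\theta\cdot x)^k\,d\theta=\frac{d^k}{dt^k}u(tx)\Big|_{t=0}=0.$$
Let $\tilde u_\theta$ be $u_\theta$ minus its Taylor polynomial of degree $n$ at $0$. Then still $u(x)=\int\tilde u_\theta(\theta\cdot x)\,d\theta$.

We have $|\tilde u_\theta^{(n)}(s)|\le N(\theta)\ell^{-n}\min(2,|s|/\ell)$. Integrating $n-1$ times gives $|\tilde u_\theta'(s)|\le2N(\theta)\ell^{-1}g_n(|s|/\ell)$. As $g_n$ is nondecreasing,
$$\Big|\int\tilde u_\theta\,d(\mu_\theta-\nu_\theta)\Big|\le2\ell^{-1}N(\theta)\,e_{n,\ell}(\theta).$$
Integrate in $\theta$ and use (7). Fubini's theorem applies because $\tilde u_\theta(s)=O(|s|^n)$ uniformly in $\theta$, and $n\le p$. ∎

### The upper bound in Theorem 2 for $p<\infty$

The case $q=1$ is Theorem 1, so let $q>1$. We use only the assumption
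$$\|W_q(\mu_\theta,\nu_\theta)\|_{L^2(d\theta)}\le\delta.$$
It follows from $M_q\le\delta$, and also from $S_q\le\delta$ when $q\ge2$.

For $n=1$ we have $g_1\le1$, so $e_{1,\ell}(\theta)\le2W_q(\mu_\theta,\nu_\theta)$. For $n=\lceil p/q^*\rceil$, which is at most $p$, we have $g_n(t)\le t^{p/q^*}$. Hölder's inequality then gives $e_{n,\ell}(\theta)\le2\ell^{-p/q^*}W_q(\mu_\theta,\nu_\theta)$. By (5) and Lemma 9 with $\tau=2$,
$$\mathcal D(R,\ell)\le C\min\{R^{-p},\,x_\ell R^{d/2}\},\qquad x_\ell=\delta\,\ell^{-D}\min\{1,\ell^{-p/q^*}\}.$$
Thus $\sum_R\mathcal D(R,\ell)\le Cx_\ell^\vartheta$. By (5), this sum is also at most $6$. Lemma 8 now yields
$$W_q^q\le C\sum_{\ell\le\delta^{1/D}}\ell^q+C\delta^\vartheta\sum_{\delta^{1/D}<\ell\le1}\ell^{q-D\vartheta}+C\delta^\vartheta\sum_{\ell>1}\ell^{q-\vartheta(D+p/q^*)}.$$
The last series converges, because
$$\vartheta\Big(D+\frac p{q^*}\Big)-q=\frac{(p-q)(d/2+p/q^*)}{p+d/2}>0.$$
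Hence $W_q^q\le C(\delta^{q/D}+\delta^\vartheta)$ if $q\ne D\vartheta$, and $W_q^q\le C\delta^\vartheta\log(e/\delta)$ if $q=D\vartheta$. ∎

### The upper bound in Theorem 3

By homogeneity take $b=1$, and put $p=q$ and $n=\lfloor q\rfloor$. Let $\eta=\operatorname{dist}(q,\mathbb Z)$ and $\varpi(t)=\min(t^\eta,t^{-\eta})$, with $\varpi(0)=0$. For $t\ge0$,
$$\ell^{q-1}g_n(t/\ell)\le t^{q-1}\varpi(t/\ell),\qquad\sum_\ell\varpi(t/\ell)\le C.$$
The second inequality is the only place where we use that $q$ is not an integer. Define
$$c_\ell(\theta)=\int|s-t|^q\big(\varpi(|s|/\ell)+\varpi(|t|/\ell)\big)\,d\pi_\theta,\qquad m_\ell=\int|x|^q\varpi(|x|/\ell)\,d(\mu+\nu).$$
Then $\sum_\ell\int c_\ell\,d\theta\le CS_q^q$ and $\sum_\ell m_\ell\le C$. The function $t\mapsto t^q\varpi(t/\ell)$ is increasing and $|\theta\cdot x|\le|x|$, so Hölder's inequality gives
$$\ell^{q-1}e_{n,\ell}(\theta)\le c_\ell(\theta)^{1/q}\,m_\ell^{1/q^*}.$$

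Fix the ratio $\lambda=R/\ell\ge1$. Lemma 9 with $\tau=\min(q,2)$, followed by Hölder's inequality in $\ell$, gives
$$\sum_\ell\ell^q\mathcal D(\lambda\ell,\ell)\le C\lambda^\sigma\sum_\ell\Big(\int c_\ell\,d\theta\Big)^{1/q}m_\ell^{1/q^*}\le C\lambda^\sigma S_q.$$
By (5), the same sum is at most $\lambda^{-q}\sum_RR^q(\mu+\nu)(\Omega_R)\le C\lambda^{-q}$. Therefore, by Lemma 8,
$$W_q^q\le C\sum_{\lambda\ge1}\min\{\lambda^\sigma S_q,\ \lambda^{-q}\}\le CS_q^{q/(q+\sigma)}.\qquad∎$$

## 6. The critical inequality on a ball

**Proof of Theorem 4.** Apply Lemma 7 with $q=D$, so that $q-1=d/2$. Write $w(x)=\int w_\theta(\theta\cdot x)\,d\theta$ as in (6). Put $E_\ell=\operatorname{supp}V_\ell$ and $U_\ell=(1-\ell^2\Delta)^dV_\ell$. Then $|U_\ell|\le C\ell^{d/2}1_{E_\ell}$, and
$$w_\theta'(s)=|S^{d-1}|\sum_\ell\int_0^\infty\frac{\theta\cdot\hat U_\ell(\rho\theta)}{(1+\ell^2\rho^2)^d}\,e^{i\rho s}\rho^{d-1}d\rho.\tag{8}$$
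Since $|\hat U_\ell|\le C\ell^{d/2}$, differentiating once more gives
$$\|w_\theta''\|_\infty\le C\sum_{\ell>\varepsilon/2}\ell^{d/2-d-1}\le C\varepsilon^{-D}.\tag{9}$$

We claim that, uniformly in $\varepsilon$,
$$\int|w_\theta'(\theta\cdot x)|^2\,d\theta\le C\qquad\text{for every }x\in B_1.\tag{10}$$
Let $\|g\|_{L^2(d\theta)}=1$. Define a vector field $G$ by
$$\hat G(\xi)=(1+|\xi|^2)^{-d}\,g(\xi/|\xi|)\,\xi/|\xi|.$$
Then $\hat G\in L^1\cap L^2$ and $\|G\|_2\le C$. By (8) and a weighted Cauchy–Schwarz inequality,
$$\begin{aligned}\Big|\int w_\theta'(\theta\cdot x)g(\theta)\,d\theta\Big|&=C\Big|\sum_\ell\ell^{-d}\int U_\ell(y)\cdot G\Big(\frac{x-y}\ell\Big)dy\Big|\\&\le C\Big(\sum_\ell\int_{E_\ell}\frac{dy}{|x-y|}\Big)^{1/2}\Big(\sum_\ell\ell^{-d}\int_{B_4}|x-y|\,\Big|G\Big(\frac{x-y}\ell\Big)\Big|^2dy\Big)^{1/2}.\end{aligned}$$
The first sum in the last line is bounded, because the sets $E_\ell\subset B_4$ have bounded overlap and $d\ge2$. The second is at most
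$$\int|G(z)|^2\sum_{\ell:\ \ell|z|\le5}\ell|z|\;dz\le10\|G\|_2^2.$$
This proves (10) by duality.

Using an optimal coupling of $\mu_\theta$ and $\nu_\theta$, Taylor's formula and (9), we get
$$\Big|\int w_\theta\,d(\mu_\theta-\nu_\theta)\Big|\le W_2(\mu_\theta,\nu_\theta)\Big(\int|w_\theta'(\theta\cdot x)|^2d\mu(x)\Big)^{1/2}+C\varepsilon^{-D}W_2(\mu_\theta,\nu_\theta)^2.$$
Integrate in $\theta$, and apply Cauchy–Schwarz and (10). With Lemma 7, this gives
$$W_D^D\le\varepsilon^D+CS_2+C\varepsilon^{-D}S_2^2.$$
Take $\varepsilon^D=S_2/2\le1$, or let $\varepsilon\to0$ if $S_2=0$. ∎

**The upper bound in Theorem 2 for $p=\infty$.** If $q\ge2$, then $S_2\le S_q\le M_q$. The bound follows from Theorem 4, since $W_q\le W_D$ for $q\le D$, and $W_q^q\le2^{q-D}W_D^D$ for $q\ge D$. If $q<2$, then $q<D$, so $q<D\cdot2p'/(2p'+d)$ for some finite $p'>q$. The case already proved, applied with $p'$ moments, gives the exponent $1/D$. ∎
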